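# Göttsche–Schroeter invariants from blowups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Göttsche–Schroeter invariants of toric del Pezzo surfaces are, in every genus, signed sums of Hodge integrals over spaces of stable maps to blowups of the plane. The proof computes the Fock space operator which imposes a double point. We deduce the Abramovich–Bertram formula conjectured by Mével.

## 1. Introduction

In [Me] Mével used floor diagrams to define Laurent polynomials $G_g(\Delta,s)(q)$, depending on a lattice polygon $\Delta$, a genus $g$ and an integer $s$. For $s=0$ they are the refined counts of Block and Göttsche [BG1]. For $g=0$ they are the invariants of Göttsche and Schroeter [GS] (see [BJ]), which specialize at $q=-1$ to Welschinger invariants with $s$ pairs of conjugate points. Mével's computations led him to conjecture an Abramovich–Bertram formula for all $g$ and $s$, and to suggest that his polynomials have a geometric meaning. This is not evident tropically: Shustin and Sinichkin [SS], who found the same polynomials by another route, show that in general there is no locally invariant tropical count of this type.

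A geometric meaning was known in three cases. For $s=0$ Bousseau [Bo1, Bo2] identified the refined counts with Gromov–Witten invariants with a $\lambda$ class inserted, and proved the Abramovich–Bertram formula. For $g=0$ there is an interpretation by descendants [KSU]. For $q=1$ one obtains characteristic numbers [SS].

Our aim is to treat all $g$, $s$ and $q$ together. The answer is that a pair of conjugate points acts as two ordinary points minus twice a double point. For plane curves of degree $d$ this reads
$$G_g(\Delta,s)=\sum_{j=0}^s(-2)^j\binom sj N_g(d;2^j),$$
where $N_g(d;2^j)$ is a series of Hodge integrals for the class $dH-2E_1-\dots-2E_j$ and $q=e^{iu}$. The model for this identity is Welschinger's relation between his invariants for consecutive values of $s$ [We], and its refinement in genus $0$ by Brugallé [Br]. For $g=0$ such Hodge series on blowups were studied by Argüz and Bousseau [AB].

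Section 2 recalls the definitions. In section 3 we write $G_g(\Delta,s)$ in terms of two commuting operators $M$ and $T$ on the Fock space of [CP, BG2]. Lemma 3.3, proved in the Appendix, says that they span the commutant of $M$ in low degree. In section 4 we use this to find the operator of a double point without computing any new integral (Proposition 4.3). Section 5 contains our main results: Theorem 5.1 is the formula above for toric del Pezzo surfaces, and Theorem 5.3 is Mével's conjecture. For the remaining polygons we obtain a less direct expression, by relative invariants (section 5.2).

## 2. Floor diagrams

We set $q=e^{iu}$ and work over $\mathbb K=\mathbb Q((u))$, with
$$[j]_q=\frac{q^{j/2}-q^{-j/2}}{q^{1/2}-q^{-1/2}},\qquad \{j\}_q=q^{j/2}+q^{-j/2},\qquad \kappa=\frac{\sin(u/2)}{u/2},\qquad \hbar=u^2\kappa .$$

Let $\Delta$ be a two-dimensional convex lattice polygon which is *$h$-transverse*: its primitive outer normals have the form $(0,\pm1)$, $(-1,l)$ or $(1,r)$. Let $\mathbf L$ and $\mathbf R$ be the multisets of the integers $l$ and $r$, each repeated according to the lattice length of its side. Let $e^-$ and $e^+$ be the lengths of the bottom and top sides, and $c$ the lattice perimeter. Fix $g\ge0$ and put $n=c-1+g$.

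A *floor diagram* is a connected acyclic oriented graph of first Betti number $g$, with positive integer weights $w(e)$ on the edges. It has $e^-$ incoming and $e^+$ outgoing infinite edges, all of weight $1$. Each vertex has a label $(l,r)$, the labels exhaust $\mathbf L$ and $\mathbf R$, and at each vertex the incoming weight exceeds the outgoing weight by $l+r$. There are $n$ vertices and edges in total. A *marking* numbers them from $1$ to $n$, increasingly along the orientation.

Fix $s$ disjoint pairs $\{i,i+1\}\subset\{1,\dots,n\}$. A marking is *compatible* if each pair marks either an edge and an adjacent vertex, or two edges which enter a common vertex or leave a common vertex. Its multiplicity is the product of the following factors:

- $[w]_q^2$ for an unpaired edge of weight $w$;
- $[w]_{q^2}=[w]_q\{w\}_q/[2]_q$ for an edge of weight $w$ paired with a vertex;
- $[w]_q[w']_q[w+w']_q/[2]_q$ for a pair of edges of weights $w,w'$.

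The invariant $G_g(\Delta,s)$ is the sum of these multiplicities over isomorphism classes of compatibly marked floor diagrams. It does not depend on the choice of the pairs [Me].

We need two families of polygons. The trapezoid $\Delta^k_{A,B}$ has height $A\ge1$, $e^+=B$, $e^-=B+kA$, and $l+r=k$ at every vertex. It belongs to the Hirzebruch surface $\mathbb F_k$.

Next let $m_0,m_1,m_2\ge0$ satisfy $m_i+m_j\le d$ for $i\ne j$. Take the triangle with vertices $(0,d),(0,0),(d,0)$ and cut off corners of sizes $m_0,m_1,m_2$ respectively. We call the result $\Delta(d;m_0,m_1,m_2)$, and assume that it is two-dimensional. Its height is $d-m_0$. The multiset $\mathbf L$ has $m_1$ entries $-1$ and the others $0$, while $\mathbf R$ has $m_2$ entries $0$ and the others $1$. Every polarized smooth toric del Pezzo surface has a polygon of this form.

On the geometric side, let $X$ be a blowup of $\mathbb P^2$ at distinct points and $\beta=dH-\sum m_iE_i$. Put $c_\beta=-K_X\cdot\beta$, and suppose that $n_\beta=c_\beta-1+g\ge0$.

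**Definition 2.1.** The series $N_g(d;\mathbf m)\in\mathbb Q[[u]]$ is given by
$$\kappa^{2g-2+c_\beta}N_g(d;\mathbf m)=\sum_{h\ge g}u^{2h-2g}\int_{[\overline M_{h,n_\beta}(X,\beta)]^{\rm vir}}(-1)^{h-g}\lambda_{h-g}\prod_{i=1}^{n_\beta}\mathrm{ev}_i^*(\mathrm{pt}).$$

By deformation invariance it is symmetric in the $m_i$. Its constant term is the usual genus $g$ Gromov–Witten invariant.

## 3. Fock space

Consider variables $a_j,b_j$ for $j\in\mathbb Z\setminus\{0\}$, commuting except for
$$[a_{-w},b_w]=[b_{-w},a_w]=\hbar[w]_q\qquad(w>0).$$
They act on $\mathbb K[a_w,b_w:w>0]$, those with negative subscripts acting as derivations. The letters $w,w'$ always denote positive integers.

The *index* of a monomial is the sum of its subscripts. A *symbol* is a possibly infinite linear combination of commutative monomials, in which finitely many indices occur. It defines an operator by normal ordering, written $:\ :$, with negative subscripts on the right. The operator determines the symbol. We write $\partial_j=\partial/\partial a_j$.

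Let $\tau(z)$ be a Laurent polynomial whose coefficients may involve parameters. For $j\in\mathbb Z$ let $V_j$ be the constant term in $z$ of
$$z^j\,\tau(z)\exp\Big(\sum_{i\ne0}a_iz^i\Big),$$
and put $V=V_0$. Then $\partial_iV_j=V_{i+j}$, so
$$[b_{-w},V_j]=\hbar[w]_qV_{j+w},\qquad [V_j,b_w]=\hbar[w]_qV_{j-w}.\tag{3.1}$$
We introduce
$$U=\sum_wb_wb_{-w},\qquad W=\sum_w\{w\}_q\,(b_wV_w+V_{-w}b_{-w}),$$
$$C=\sum_{w,w'}(b_{w+w'}b_{-w}b_{-w'}+b_wb_{w'}b_{-w-w'}),\qquad Q=\sum_{w,w'}\frac{[w]_q[w']_q}{[w+w']_q}\,b_{w+w'}b_{-w-w'},$$
and finally
$$M=\frac{U+V}{\hbar},\qquad T=\frac{C-\hbar Q+W}{\hbar\,[2]_q}.$$
Up to normalization $M$ is the operator of [BG2].

Matrix elements of a product $X_p\cdots X_1$ of symbols are sums over graphs, by Wick's theorem. From bottom to top, a graph has $e^-$ vertices carrying $a_1/\hbar$, one vertex carrying a term of $X_i$ for each $i$, and $e^+$ vertices carrying $a_{-1}/\hbar$. Each variable is a leg. Every leg $a_w$ or $b_w$ is matched with a leg $b_{-w}$ or $a_{-w}$ respectively of a higher vertex, and no leg is left over.

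The weight of a graph is the product of the coefficients of its vertices and of $\hbar[w]_q$ for each matched pair, divided by $e^-!\,e^+!$. We write $\langle X_p\cdots X_1\rangle$ for the total weight of the *connected* graphs.

**Proposition 3.1.** Take $\tau=(\sum_lx_lz^l)(\sum_ry_rz^r)$. Then $\hbar^{g-1}G_g(\Delta,s)$ is the coefficient of $\prod_{l\in\mathbf L}x_l\prod_{r\in\mathbf R}y_r$ in $\langle M^{n-2s}T^s\rangle$.

*Proof.* We use the pairs $\{1,2\},\dots,\{2s-1,2s\}$, so each $T$ accounts for a pair and each $M$ for an unpaired label. Every $a$-leg is matched with a $b$-leg. Hence permutations of equal $a$-legs of a vertex, and of the boundary vertices, act freely on matchings. We may therefore leave these unlabelled and drop all factorials.

A term of $V$ is then a vertex of a floor diagram with its label $(l,r)$. Taking the constant term in $z$ imposes the condition on the weights. A term of $U$ is an unpaired edge, and its two legs give $[w]_q^2$. A term of $W$ is a vertex paired with an adjacent edge, represented by the $b$-leg, and it gives $[w]_q\{w\}_q/[2]_q$.

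In the term $b_{w+w'}b_{-w}b_{-w'}$ of $C$, the leg of weight $w+w'\ge2$ cannot be matched with a boundary vertex, so it leads to a vertex of the diagram. Splitting this leg gives an ordered pair of edges of weights $w,w'$ entering that vertex, with the factor $[w]_q[w']_q[w+w']_q/[2]_q$. In the same way the other terms of $C$ give pairs of edges leaving a common vertex.

Pairs with both endpoints in common have now been counted twice. The term of $-\hbar Q$ indexed by $(w,w')$ joins two vertices of the diagram with the opposite factor, and removes one of the two copies.

The resulting diagrams have $n$ vertices and edges, hence genus $g$. The exponent of $\hbar$ is the first Betti number of the graph, minus $1$, plus the number of terms of $Q$ used. This equals $g-1$. ∎

**Example.** For $\Delta^0_{2,2}$ and $g=1$ there is one marked diagram, with two parallel edges. If these two edges are paired, the two halves of $C$ and the correction $-\hbar Q$ contribute $1+1-1=1$.

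**Lemma 3.2.** The operators $M$ and $T$ commute.

*Proof.* The operators $U,C,Q$ commute with each other. By (3.1),
$$[V,W]=\hbar\sum_w\{w\}_q[w]_q(V_{-w}V_w-V_{-w}V_w)=0.$$
Also $[U,V_i]=\hbar\sum_j[j]_q:\!b_jV_{i+j}\!:$. Since $\{i\}_q[j]_q+\{j\}_q[i]_q=2[i+j]_q$, we get
$$[U,W]=\hbar\sum_{i,j}[i+j]_q:\!b_ib_jV_{i+j}\!:.$$
As $C=\frac13\sum_{i+j+l=0}b_ib_jb_l$, the single contractions in $[C,V]$ give the same sum. The double contractions give
$$\hbar^2\sum_{w,w'}[w]_q[w']_q\,(b_{w+w'}V_{w+w'}-V_{-w-w'}b_{-w-w'})=\hbar[Q,V].$$
Thus $[C-\hbar Q,V]=[U,W]$, which is the claim. ∎

**Remark.** The operators $M$ and $T$ have the shape of the quadratic and cubic Hamiltonians of the Toda lattice, with $Q$ as a quantum correction.

The following converse is proved in the Appendix.

**Lemma 3.3.** Let $\tau=tz^k$ with $k\ge1$. Consider a symbol
$$Z=Z_3(b)+Z_2(b)+\sum_jb_jF_j(a)+F(a).$$
Suppose that $Z_i$ is homogeneous of degree $i$ and index $0$ with coefficients in $\mathbb K$, and that the other terms have index $-k$ and coefficients in $\mathbb Kt$. If $Z$ commutes with $M$, then $Z\in\mathbb KT+\mathbb KM$.

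## 4. Degeneration

We follow the setup of [Bo2]. Let $Y$ be a smooth projective surface and $D\subset Y$ a disjoint union of smooth rational curves. A *piece* consists of a class $\beta\ne0$, a number $\nu$ of point conditions, and an ordered list of $\ell$ contacts with $D$ of given orders, called *ends*. Each end is either *fixed*, meaning that we insert the point class of its component of $D$, or *free*.

To a piece we attach the series of connected relative invariants
$$I=\sum_{h\ge0}u^{2h-2}\int_{[\overline M_{h,\nu}(Y/D,\beta)]^{\rm vir}}c(\mathbb E^\vee)\cdot(\text{point classes}),$$
where $\mathbb E$ is the Hodge bundle. Define an integer $\gamma$ by
$$\nu=-(K_Y+D)\cdot\beta+\ell_{\rm free}-1+\gamma.\tag{4.1}$$
For dimension reasons only the term $(-1)^{h-\gamma}\lambda_{h-\gamma}$ contributes. So $I=0$ unless $\gamma\ge0$.

We use three known evaluations, all with $\gamma=0$. On $\mathbb F_k$ we denote by $F$ the fibre, and by $D_{\rm bot},D_{\rm top}$ disjoint sections of squares $k,-k$. We put $f=\beta\cdot F$.

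**(a)** Suppose that one point class confines the image to a general fibre of a ruling. Then only $h=0$ contributes. Indeed the trivial normal bundle puts a factor $(-1)^h\lambda_h$ in the virtual class, and $\lambda_h^2=0$ for $h>0$ by Mumford's relation.

**(b)** ([Bo2], section 4.) For $(\mathbb F_k,D_{\rm bot}+D_{\rm top})$, with $f=\nu=1$ and all ends fixed, of orders $w_i$,
$$I=u^{-2}\prod_i\frac{\sin(w_iu/2)}{w_iu/2}=u^{-2}\prod_i\frac{\kappa[w_i]_q}{w_i}.$$

**(c)** ([BP], section 5; see also [Bo3].) Let $\beta$ be $w$ times a $(-1)$-curve meeting $D$ once transversally. With $\nu=0$ and a single free end of order $w$,
$$I=\frac{(-1)^{w-1}}{2wu\sin(wu/2)}=\frac{(-1)^{w-1}}{\hbar\,w[w]_q}.$$

The class $c(\mathbb E^\vee)$ is multiplicative under gluing of curves. So the degeneration formula [Li] expresses $I$ as a sum over connected graphs of pieces. A fixed end of order $w$ is glued to a free one, with a factor $u^2w$.

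We encode an end of order $w$ by the variable $wa_{\pm w}/(\kappa[w]_q)$ if it is fixed and by $b_{\pm w}$ if it is free. The sign is $+$ on $D_{\rm top}$ and $-$ on $D_{\rm bot}$. The symbol of a piece is $t^fI/\ell!$ times the product of these variables. With this convention the gluing factor is exactly the contraction of section 3.

A *tube* is $(\mathbb F_k,D_{\rm bot}+D_{\rm top})$, possibly blown up at a point off the two sections. Let $E$ be the exceptional curve and $m=\beta\cdot E$, with $m=0$ if there is no blowup. We discard pieces whose class is a multiple of $E$, since they have no ends and cannot be glued to anything.

A piece is *trivial* if $\beta=wF$, $\nu=0$ and it has one fixed and one free end. By (a) it has $I=1/(u^2w)$, the inverse of the gluing factor. Trivial pieces therefore only prolong legs, and we omit them from graphs.

**Lemma 4.1.** A nontrivial piece of a tube with $I\ne0$ has $\nu+m\ge1$. If $\nu+m=1$, its symbol is either quadratic in the $b_j$, or $t$ times a monomial in the $a_j$. If $\nu+m=2$, its symbol is either cubic or quadratic in the $b_j$, or $t$ times a monomial with at most one $b_j$. The terms without $t$ contain no $a_j$ and have index $0$, and those with $t$ have index $-k$.

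*Proof.* Here $-(K_Y+D)=2F-E$, so (4.1) becomes
$$\nu+m=2f+\ell_{\rm free}-1+\gamma .$$
This settles the case $f\ge1$. If $f=0$, the image lies in one fibre and $\ell\ge2$. When $\nu=m=0$, at most one end can be fixed, and the equation forces the piece to be trivial. Otherwise the fibre is already determined, so no end can be fixed, and $\nu+m=\ell-1+\gamma$. Finally the index is $\beta\cdot(D_{\rm top}-D_{\rm bot})=-kf$. ∎

Given total values of $\nu$ and $m$, the *operator of the tube* is the sum of the normally ordered products of the symbols of nontrivial pieces with these totals, a product of $p$ pieces being divided by $p!$. Let $\mathsf P$ be the operator for one point condition and no blowup. Let $\mathsf E_m$ be the operator for a blowup with multiplicity $m$ and no point condition. From now on $\tau=tz^k$ with $k\ge1$.

**Lemma 4.2.** We have $\mathsf P=\kappa M$, and each $\mathsf E_m$ commutes with $M$.

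*Proof.* By (a), a piece of class $wF$ with one point condition and two free ends has $I=u^{-2}$. Together with (b) and Lemma 4.1 this gives $\mathsf P=u^{-2}(U+V)=\kappa M$.

Now take a tube with both a blowup and a point condition. Degenerate $\mathbb F_k$ to two copies of itself, glued top to bottom. We may send the centre of the blowup to either copy and the point to the other. The degeneration formula computes the operator of the tube as $\mathsf P\mathsf E_m$ in one case and as $\mathsf E_m\mathsf P$ in the other. ∎

**Proposition 4.3.** We have $\mathsf E_0=1$, $\mathsf E_1=M$ and
$$M^2-2\mathsf E_2=T.\tag{4.2}$$
Moreover (4.2) may be used inside sums over connected graphs.

*Proof.* The first equality follows from Lemma 4.1. For the others, notice that pieces with $f=0$ only see a neighbourhood of the fibre through the blown up point. So the part of $\mathsf E_m$ without $t$ is independent of $k$. The same holds for $M$ and $T$, and their parts without $t$ are linearly independent. It is therefore enough to determine the scalars below for $k=1$. In that case we write $H$ for the class of $D_{\rm bot}$.

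By Lemmas 3.3, 4.1 and 4.2, $\mathsf E_1$ is a combination of $T$ and $M$. It has no cubic term in the $b_j$, so it is a multiple of $M$. The coefficient of $ta_{-1}$ comes from the class $H-E$ with one fixed end. The image is then a general line through the blown up point, so $I=u^{-2}$ by (a). The coefficient is $u^{-2}\kappa^{-1}=\hbar^{-1}$, as it is in $M$. Thus $\mathsf E_1=M$.

By Lemma 4.1 we now have $\mathsf E_2=\frac12:\!M^2\!:+\,\mathsf E_2'$, where $\mathsf E_2'$ is the sum over single pieces with $m=2$. By (3.1),
$$M^2=\;:\!M^2\!:+\,J,\qquad J=\hbar^{-1}\sum_w[w]_q(b_wV_w+V_{-w}b_{-w}).$$
The operator $M^2-2\mathsf E_2=J-2\mathsf E_2'$ commutes with $M$ and has the form required in Lemma 3.3. So it equals $\alpha T+\alpha'M$ for some scalars $\alpha,\alpha'$.

Compare the coefficients of $tb_{-1}$ and $ta_{-1}$. In $\mathsf E_2'$ both come from the class $H-2E$. This class has negative intersection with the nef class $H-E$, so it is not effective and both coefficients vanish. In $J$ and in $T$ they are $\hbar^{-1}$ and $0$. In $M$ they are $0$ and $\hbar^{-1}$. Hence $\alpha=1$ and $\alpha'=0$.

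For the last claim, the terms $:\!M^2\!:$ on the left of (4.2) each consist of two vertices not joined to each other, and they cancel graph by graph. Every term of $J$, $\mathsf E_2'$ and $T$ is connected. ∎

## 5. Refined invariants of blowups

We write $2^j$ for $j$ multiplicities equal to $2$.

**Theorem 5.1.** Let $\Delta=\Delta(d;m_0,m_1,m_2)$, $g\ge0$ and $0\le2s\le n$. Then
$$G_g(\Delta,s)=\sum_{j=0}^s(-2)^j\binom sj\,N_g(d;m_0,m_1,m_2,2^j).$$

*Proof.* View $\mathbb F_1$ as the blowup of the plane with exceptional curve $E_0=D_{\rm top}$, and degenerate it to a chain of copies of itself. We call the two outer copies the bottom and top *caps*. Send the centres of $E_1,E_2$ to distinct points of $D_{\rm bot}$ in the bottom cap. Send the other $j$ centres and the $n-2j$ point conditions to separate intermediate copies, in any order. Since the curves are connected and meet these tubes, every piece in a cap has an end.

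The top cap is $(\mathbb F_1,D_{\rm bot})$. For later use we note that on $(\mathbb F_k,D_{\rm bot})$ equation (4.1) reads
$$(2-k)f+\beta\cdot D_{\rm bot}+\ell_{\rm free}+\gamma=1.\tag{5.1}$$
As $\beta\cdot D_{\rm bot}\ge1$, for $k=1$ this forces $\beta=F$ with a fixed end. By (a) the symbol is $a_{-1}/\hbar$. There are $m_0=e^+$ such pieces.

In the bottom cap let $D'$ be the strict transform of $D_{\rm bot}$, a $(-1)$-curve. Equation (4.1) reads
$$2f+\beta\cdot D'+\ell_{\rm free}+\gamma=1.\tag{5.2}$$
An effective curve contains $D'$ at most $f$ times, so $\beta\cdot D'\ge-f$. If $f\ge1$ we must have $f=1$ and $\beta\cdot D'=-1$. The image is then the union of $D'$ and curves disjoint from it. Being connected, it is $D'$ alone, which has no end. So $f=0$, and there are two cases.

- If some end is fixed, the image is a general fibre. Then (5.2) gives $\beta=F$, with symbol $a_1/\hbar$.
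- Otherwise there is a single free end and $\beta\cdot D'=0$, so $\beta=w(F-E_i)$ with $i=1$ or $2$.

Let $\sigma_i$ record the intersection number with $E_i$. By (c), the pieces of the second kind have total symbol
$$\frac1\hbar\sum_w\frac{(-1)^{w-1}}{w[w]_q}(\sigma_1^w+\sigma_2^w)\,b_w.\tag{5.3}$$

Write $\langle\cdots\rangle'$ for the coefficient of $t^{d-m_0}\sigma_1^{m_1}\sigma_2^{m_2}$ in the sum over connected graphs, where any number of unordered vertices (5.3) are allowed at the bottom. Let $\Pi$ be any word with $j$ letters $\mathsf E_2$ and $n-2j$ letters $M$. The degeneration formula and Lemma 4.2 give
$$u^{2g-2}\kappa^{2g-2+c-2j}N_g(d;m_0,m_1,m_2,2^j)=\kappa^{n-2j}\langle\Pi\rangle'.$$
Since $n=c-1+g$, this says that $\langle\Pi\rangle'=\hbar^{g-1}N_g(d;m_0,m_1,m_2,2^j)$. Expanding each $T$ by (4.2) we find
$$\langle M^{n-2s}T^s\rangle'=\hbar^{g-1}\sum_j(-2)^j\binom sjN_g(d;m_0,m_1,m_2,2^j).$$

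It remains to remove the vertices (5.3). Their coefficients are the $q$-deformed ramification factors of [FS], and they sum to a wall-crossing function as in [GPS]. By connectedness, each such vertex is attached to a leg $a_{-w}$ of a term of $V$ or $W$. Summing over all ways of attaching them replaces $a_{-w}$ by
$$a_{-w}+\frac{(-1)^{w-1}}w(\sigma_1^w+\sigma_2^w)$$
in every $V_i$. This is the same as replacing $\tau=tz$ by $tz(1+\sigma_1/z)(1+\sigma_2/z)$. The latter is the function $\tau$ of Proposition 3.1 for $\Delta$, with $t=x_0y_1$, $\sigma_1=x_{-1}/x_0$ and $\sigma_2=y_0/y_1$. Hence $\langle M^{n-2s}T^s\rangle'=\hbar^{g-1}G_g(\Delta,s)$. ∎

Since $\mathsf E_0=1$, the same degeneration shows that a further blowup with multiplicity $0$ does not change these series.

**Corollary 5.2.** The polynomial $G_g(\Delta(d;m_0,m_1,m_2),s)$ is symmetric in $m_0,m_1,m_2$. Whenever the three terms are defined,
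$$G_g(\Delta(d;m_0,m_1,0),s+1)=G_g(\Delta(d;m_0,m_1,0),s)-2\,G_g(\Delta(d;m_0,m_1,2),s).$$

*Proof.* Use the symmetry of $N_g$ and the identity $\binom{s+1}j=\binom sj+\binom s{j-1}$. ∎

For $g=0$ this recursion is due to Brugallé [Br].

**Example.** Take plane quartics with $g=1$. The case $s=0$ of the theorem gives
$$N_1(4)=3q^{2}+33q+153+33q^{-1}+3q^{-2},\qquad N_1(4;2)=2q+16+2q^{-1},$$
as well as $N_1(4;2^2)=1$ and $N_1(4;2^3)=0$. For $j=4,5$ a connected curve of class $(4;2^j)$ lies on a single conic and cannot meet the point conditions. For $j=6$ the class is not effective. So for $0\le s\le6$,
$$G_1(\Delta(4;0,0,0),s)=3(q^2+q^{-2})+(33-4s)(q+q^{-1})+153-34s+2s^2 .$$

We can now prove the conjecture of [Me]. Given Proposition 4.3, the argument extends Bousseau's proof for $s=0$.

**Theorem 5.3.** For $A\ge1$, $B\ge0$, $g\ge0$ and $0\le 2s\le4A+2B-1+g$,
$$G_g(\Delta^0_{A,A+B},s)=\sum_{i=0}^{A-1}\binom{B+2i}{i}\,G_g(\Delta^2_{A-i,B+2i},s).$$

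*Proof.* Blow up $\mathbb F_2$ at $j+2$ general points. Consider the class with $f=A$, $\beta\cdot D_{\rm top}=B$ and multiplicities $(0,0,2^j)$. The surface $\mathbb F_2$ deforms to $\mathbb P^1\times\mathbb P^1$, with rulings $F,F'$, and the class of $D_{\rm top}$ becomes $F'-F$. So the series of Definition 2.1 for our class is $N_g(2A+B;A+B,A,0,2^j)$.

We compute it by degenerating $\mathbb F_2$ to a chain, with all centres and point conditions in tubes. In the bottom cap, (5.2) holds with $D_{\rm bot}$ in place of $D'$, and leaves only the pieces $a_1/\hbar$.

In the top cap, (5.1) leaves the classes $F+fD_{\rm top}$ with one fixed end. The pair $(\mathbb F_2,D_{\rm bot})$ deforms to $\mathbb P^1\times\mathbb P^1$ with a smooth curve of class $F+F'$, and these classes become $(1-f)F+fF'$. They are effective only for $f=0,1$, and in both cases $I=u^{-2}$ by (a).

Suppose that $i$ pieces of the top cap have $f=1$. Then the tubes carry total degree $A-i$ and have $B+2i$ upper ends, and there are $\binom{B+2i}i$ ways to choose those $i$ pieces. Sum over $j$ with the coefficients $(-2)^j\binom sj$, and apply Proposition 4.3 for $k=2$ and then Proposition 3.1. We obtain
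$$\sum_j(-2)^j\binom sjN_g(2A+B;A+B,A,0,2^j)=\sum_{i=0}^{A-1}\binom{B+2i}iG_g(\Delta^2_{A-i,B+2i},s).$$
The value $i=A$ does not contribute: the only connected graph without a term of $V$ or $W$ is a single edge, whereas $e^-=2A+B\ge2$.

By Theorem 5.1 the left side is $G_g(\Delta(2A+B;A+B,A,0),s)$. This polygon is a shear of $\Delta^0_{A,A+B}$ and has the same floor diagrams. ∎

We end with two complements.

### 5.1. Hodge integrals with many double points

Inverting Theorem 5.1 gives, for $2j\le n$,
$$N_g(d;m_0,m_1,m_2,2^j)=2^{-j}\sum_{s=0}^j(-1)^s\binom js\,G_g(\Delta(d;m_0,m_1,m_2),s).$$
So these series are Laurent polynomials in $q$ with coefficients in $\mathbb Z[\frac12]$, computed by finitely many floor diagrams. The blowup need not be del Pezzo.

### 5.2. Other polygons

Let $\Delta$ be any $h$-transverse polygon, of height $A$. After adding unused variables $x_l$ if necessary, the function $\tau$ of Proposition 3.1 has degree $k\ge1$. Write it as $tz^k\exp(\sum_w\theta_wz^{-w})$. The symbols for $\tau$ arise from those for $tz^k$ by the shift $a_{-w}\mapsto a_{-w}+\theta_w$. This amounts to allowing additional fixed ends on $D_{\rm bot}$.

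Let $I_j(w_1,\dots,w_p)$ be the series $I$ for $(\mathbb F_k,D_{\rm bot}+D_{\rm top})$ blown up at $j$ general points, with $f=A$, multiplicities $2^j$ and $n-2j$ point conditions. The ends are $e^-$ free ones of order $1$ on $D_{\rm bot}$, $e^+$ free ones of order $1$ on $D_{\rm top}$, and fixed ones of orders $w_i$ on $D_{\rm bot}$. By Propositions 3.1 and 4.3, $G_g(\Delta,s)$ is the coefficient of $\prod_{l\in\mathbf L}x_l\prod_{r\in\mathbf R}y_r$ in
$$\frac{\hbar^{1-g}\,t^A}{e^-!\,e^+!}\sum_{j=0}^s(-2)^j\binom sj\kappa^{2j-n}\sum_{p\ge0}\frac1{p!}\sum_{w_1,\dots,w_p}I_j(w_1,\dots,w_p)\prod_{i=1}^p\frac{w_i\,\theta_{w_i}}{\kappa[w_i]_q}.$$
The sum is finite, since $\sum w_i=e^++kA-e^-$.

## Appendix

We prove Lemma 3.3. Recall that $\partial_iV_j=V_{i+j}$, and that $V_j$ contains every monomial in the $a_i$ of index $-k-j$ with nonzero coefficient. The terms of degree one and two in $t$ of the equation $[M,Z]=0$ are
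$$\Big[U,\sum_j:\!b_jF_j\!:+F\Big]=[Z_3+Z_2,V],\qquad \sum_j[j]_qF_jV_{-j}=0.\tag{A.1}$$
Each contraction lowers the degree in the $b_j$ by one. So the terms of highest degree in the first equation come from single contractions.

*The cubic part.* Write $Z_3=\frac13\sum_{i+j+l=0}\zeta_{ijl}b_ib_jb_l$ with $\zeta$ symmetric, and put $R_j=F_j/[j]_q$. The part of the first equation which is quadratic in the $b_j$ says that
$$\partial_iR_j+\partial_jR_i=\eta_{ij}V_{i+j},\qquad \eta_{ij}=\frac{2\,\zeta_{i,j,-i-j}\,[i+j]_q}{[i]_q[j]_q},\tag{A.2}$$
where $\eta_{i,-i}=0$. In particular $\partial_iR_i=\eta_iV_{2i}$ with $\eta_i=\eta_{ii}/2$. Applying $\partial_i\partial_j$ to (A.2) gives $\eta_{ij}=\eta_i+\eta_j$, and hence $\eta_{-i}=-\eta_i$.

The operator $T$ satisfies the hypotheses by Lemma 3.2, and it has $\eta_1\ne0$. Subtracting a multiple of it, we may assume $\eta_1=0$. Suppose that $\eta_j=0$ for some $j\ge1$. Then $\zeta_{1,j,-1-j}=0$. By the symmetry of $\zeta$ we get $\eta_{1,-1-j}=0$, that is $\eta_{j+1}=0$. By induction all $\eta_j$ vanish, and $Z_3=0$.

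*The part linear in $b$.* Now $\partial_l\partial_iR_j$ is symmetric in $l,i$ and, by (A.2), antisymmetric in $i,j$. It is therefore zero, so each $F_j$ is affine. Taking the index into account,
$$\sum_jb_jF_j=t\Big(\mu\,b_{-k}+\sum_{i\ne0,-k}\mu_i\,a_ib_{-k-i}\Big).$$
Put $\rho=[k]_q\mu$, $\rho_i=[k+i]_q\mu_i$ and $\rho_{-k}=0$. The second equation in (A.1) becomes
$$\Big(\rho+\sum_i\rho_i\,a_i\partial_i\Big)V_k=0.$$
Thus $\rho+\rho_{i_1}+\dots+\rho_{i_p}=0$ whenever $i_1+\dots+i_p=-2k$. Any list of nonzero integers can be completed to one with sum $-2k$. So $\rho_{i_1}+\dots+\rho_{i_p}$ depends only on $i_1+\dots+i_p$, which means that $\rho_i=i\rho_1$. Since $\rho_{-k}=0$ and $k\ne0$, all $\rho_i$ vanish, and then so does $\rho$. Hence every $F_j$ is zero.

*The remaining terms.* Write $Z_2=\sum_w\zeta_wb_wb_{-w}$. The first equation in (A.1) now gives $\partial_jF=\zeta_{|j|}V_j$. Equality of mixed partial derivatives shows that all $\zeta_w$ equal one scalar $\zeta$. Then $F-\zeta V$ is a constant of index $-k\ne0$, so it is zero. We conclude that $Z=\zeta\hbar M$. ∎
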